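# The Pfaffian integration theorem from a single row expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pfaffian integration theorem of Akemann and Kanzieper expresses a multiple integral of a Pfaffian through the traces of powers of one matrix. We give a short proof that uses only the linearity, the antisymmetry and the first-row expansion of the Pfaffian. The integrand is bordered by two free vectors and expanded once. The resulting recursion is Newton's recursion for the polynomials in the statement. No determinants, minor summation formulae, limiting arguments or enumeration of cycles are needed.

## 1. Introduction

### 1.1. Motivation

Edelman (1997) asked for the probability that a real Gaussian $n\times n$ matrix has exactly $k$ real eigenvalues. Kanzieper and Akemann (2005) reduced this probability to a multiple integral of a Pfaffian. Its kernel lacks the projection property, so the integration theorem of Dyson (1970) does not apply. They evaluated the integral by a new result, the Pfaffian integration theorem, whose proof occupies Section 5 of Akemann and Kanzieper (2007).

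Borodin and Kanzieper (2007) soon gave two much shorter proofs. Both obtain the theorem from other substantial Pfaffian identities. Our purpose is to show that those identities can be dispensed with.

### 1.2. Main result

The answer involves the zonal polynomials (Macdonald 1998)

$$
Z_{(1^\ell)}(p_1,\dots,p_\ell)=(-1)^\ell\,\ell!\sum_{\sigma_1+2\sigma_2+\dots+\ell\sigma_\ell=\ell}\ \prod_{r=1}^{\ell}\frac1{\sigma_r!}\Big(-\frac{p_r}{r}\Big)^{\sigma_r}, \tag{1.1}
$$

where the $\sigma_r$ are non-negative integers. We abbreviate them to $Z_\ell$ and set $Z_0=1$. The following is Theorem 5.1 of Akemann and Kanzieper (2007).

**Theorem 1.1 (Pfaffian integration theorem).** *Let $\mu$ be an antisymmetric $n\times n$ matrix, let $q_j$ be any polynomial of degree $j$ for $0\le j\le n-1$, and put*

$$
Q_n(z,w)=\frac12\sum_{j,k=0}^{n-1}q_j(z)\,\mu_{jk}\,q_k(w).
$$

*Let $d\pi$ be a measure on $\mathbb C$ for which the integrals in*

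$$
\upsilon_{\alpha\beta}=i\sum_{k=0}^{n-1}\mu_{\alpha k}\int d\pi(z)\,\big[q_k(z)q_\beta(\bar z)-q_\beta(z)q_k(\bar z)\big] \tag{1.2}
$$

*exist. Then, for every $\ell\ge1$, the integral*

$$
I_\ell=\int\prod_{j=1}^{\ell}d\pi(z_j)\ \operatorname{pf}\begin{bmatrix}Q_n(z_i,z_j)&Q_n(z_i,\bar z_j)\\ Q_n(\bar z_i,z_j)&Q_n(\bar z_i,\bar z_j)\end{bmatrix}_{2\ell\times2\ell} \tag{1.3}
$$

*exists, and*

$$
I_\ell=\Big(\frac i2\Big)^{\ell}Z_{(1^\ell)}\Big(\tfrac12\operatorname{tr}\upsilon,\ \dots,\ \tfrac12\operatorname{tr}\upsilon^\ell\Big). \tag{1.4}
$$

The rows and columns in (1.3) are ordered as $z_1,\bar z_1,\dots,z_\ell,\bar z_\ell$. The assumption on $d\pi$ says only that the matrix $\upsilon$ in (1.4) is defined. The size $n$ may be even or odd, and $\mu$ may be singular.

### 1.3. A guide through the paper

Section 2 compares the existing proofs and names the sources of our method. Section 3 contains the whole proof and can be read directly after Section 1.2. Section 4, which the proof does not use, applies the same expansion when some variables are left unintegrated. Section 5 concludes.

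## 2. Comparative analysis of earlier proofs

**Term-by-term integration.** Akemann and Kanzieper (2007) expand the Pfaffian completely and decompose each term into loops. They classify and count the loops in nine lemmas, integrate each type, and recognise the sum as (1.1).

**Fredholm Pfaffians.** The shortest proof known to us is the first proof of Borodin and Kanzieper (2007). It views $\sum_\ell t^\ell I_\ell/\ell!$ as a Fredholm Pfaffian and quotes the identity $\operatorname{pf}(J+K)^2=\det(1-JK)$ of Rains (2000). The operator identity $\det(1+AB)=\det(1+BA)$ and the expansion of $\log\det$ then give the result.

These last two steps are reversible. For the kernels in question, Rains' identity is therefore equivalent to the theorem, and the combinatorial work lies inside it. Its usual derivation combines the expansion of the Pfaffian of a sum with Cayley's theorem $\operatorname{pf}^2=\det$, followed by a passage from matrices to integral kernels.

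**Minor summation.** The second proof of Borodin and Kanzieper uses the integration formula of de Bruijn (1955) and three identities of Ishikawa and Wakayama (1995, 2000). This evaluates the generating function for invertible $\mu$. Cayley's theorem and $\log\det$ convert the answer to traces. A limit then covers singular $\mu$, and a further reduction covers odd $n$.

**Other routes to the real Ginibre ensemble.** The eigenvalue problem can also be treated without the theorem, through the Pfaffian formula for ensemble averages of Sinclair (2007) or the Grassmann integrals of Sommers and Wieczorek (2008).

**Sources of the present method.** Bordering a determinant under a multiple integral and expanding along the new row is the device by which Fredholm (1903) constructed the resolvent of an integral equation. Its matrix counterpart is the Faddeev–LeVerrier recursion. Bär (2021) derived a Pfaffian version of that recursion for the coefficients of $\operatorname{pf}(tJ+A)$, using the Pfaffian adjugate and a Pfaffian form of Jacobi's formula. Krivoruchenko (2016) proved related trace formulae for a product of two Pfaffians.

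The recursion in Lemma 3.1 below has the same shape as Bär's. Our observation is that the integrals (1.3) satisfy it directly, so they never have to be identified with the coefficients of a determinant or of a Pfaffian polynomial. No result of the papers discussed in this section is used in the proof.

## 3. Proof of the Pfaffian integration theorem

### 3.1. Notation

All vectors are rows in $\mathbb C^n$. Put $A=\mu/2$ and

$$
\langle x,y\rangle=xAy^{\rm T},\qquad [x_1,\dots,x_{2m}]=\operatorname{pf}\big(\langle x_a,x_b\rangle\big)_{a,b=1}^{2m},
$$

with the empty bracket equal to $1$. We need two properties, both immediate from the definition of the Pfaffian as a signed sum over pairings.

**(P1)** The bracket is linear in each vector and changes sign when two vectors are exchanged.

**(P2)** Sorting the pairings by the partner of the first vector gives the row expansion

$$
[x,y_1,\dots,y_{2m-1}]=\sum_{k=1}^{2m-1}(-1)^{k-1}\langle x,y_k\rangle\,[y_1,\dots,\widehat{y_k},\dots,y_{2m-1}],
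$$

where the hat marks an omitted vector.

Let $u(z)=(q_0(z),\dots,q_{n-1}(z))$ and $v(z)=u(\bar z)$. Define the $n\times n$ matrices

$$
g(z)=v(z)^{\rm T}u(z)-u(z)^{\rm T}v(z),\qquad G=\int d\pi(z)\,g(z),\qquad R=AG.
$$

The entries of $G$ exist by hypothesis, and (1.2) reads $\upsilon=-i\mu G$. Hence

$$
R=\frac i2\,\upsilon. \tag{3.1}
$$

Write $u_j=u(z_j)$ and $v_j=v(z_j)$. Let $W$ denote the list $u_1,v_1,\dots,u_\ell,v_\ell$, and let $W_j$ be this list with the pair $u_j,v_j$ removed. The integrand of (1.3) is then $[W]$. We set $I_0=1$.

### 3.2. The bordered integral

**Definition 3.1.** *For $\ell\ge0$, the matrix $M_\ell$ is defined by*

$$
xM_\ell\,y^{\rm T}=\int\prod_{j=1}^{\ell}d\pi(z_j)\ [x,y,W],\qquad x,y\in\mathbb C^n. \tag{3.2}
$$

By (P1), the right-hand side is bilinear and antisymmetric in $x,y$. Thus $M_\ell$ is an antisymmetric matrix, and $M_0=A$.

Convergence also follows from (P1). A bracket is an antisymmetric bilinear function of each pair $u_j,v_j$, so it is linear in the entries of $g(z_j)$. Every integrand below is therefore a finite linear combination of products $\prod_j g_{a_jb_j}(z_j)$. In particular, (1.3) and (3.2) exist, and the integrations may be done in any order.

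**Lemma 3.1.** *The following relations hold:*

$$
I_{\ell+1}=\tfrac12\operatorname{tr}(M_\ell G)\qquad(\ell\ge0), \tag{3.3}
$$

$$
M_\ell=I_\ell A-\ell\,RM_{\ell-1}\qquad(\ell\ge1). \tag{3.4}
$$

**Proof.** Setting $x=u(z)$, $y=v(z)$ in (3.2) and integrating over $z$ gives $I_{\ell+1}$. Since $M_\ell$ is antisymmetric,

$$
uM_\ell v^{\rm T}=\tfrac12\big(uM_\ell v^{\rm T}-vM_\ell u^{\rm T}\big)=\tfrac12\operatorname{tr}(M_\ell\,g).
$$

This proves (3.3).

For (3.4), expand $[x,y,W]$ by (P2). Moving a vector past a complete pair costs no sign, so

$$
[x,y,W]=\langle x,y\rangle[W]+\sum_{j=1}^{\ell}\Big(\langle x,v_j\rangle\,[y,u_j,W_j]-\langle x,u_j\rangle\,[y,v_j,W_j]\Big).
$$

By the definition of $g$, we have $\langle x,v_j\rangle u_j-\langle x,u_j\rangle v_j=xAg(z_j)$. Property (P1) now merges the two terms in each summand:

$$
[x,y,W]=\langle x,y\rangle[W]-\sum_{j=1}^{\ell}\,[\,xAg(z_j),\,y,\,W_j\,]. \tag{3.5}
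$$

In the $j$-th summand, $z_j$ occurs only in the first vector. Integration over $z_j$ replaces that vector by $xAG=xR$, and the remaining $\ell-1$ integrations give $xRM_{\ell-1}y^{\rm T}$. The term $\langle x,y\rangle[W]$ integrates to $I_\ell\,xAy^{\rm T}$. This proves (3.4). $\blacksquare$

### 3.3. Proof of Theorem 1.1

Iterating (3.4) down to $M_0=A$ gives

$$
M_\ell=\sum_{k=0}^{\ell}(-1)^k\frac{\ell!}{(\ell-k)!}\,I_{\ell-k}\,R^kA .
$$

Substitute this into (3.3) and put $p_r=\frac12\operatorname{tr}R^r$. Then

$$
I_{\ell+1}=\sum_{k=0}^{\ell}(-1)^k\frac{\ell!}{(\ell-k)!}\,p_{k+1}\,I_{\ell-k}. \tag{3.6}
$$

This is Newton's recursion for the polynomials $Z_\ell$. Indeed, definition (1.1) is the coefficient form of the formal power series identity

$$
\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\,Z_\ell=\exp\Big(\sum_{r\ge1}(-1)^{r-1}\frac{p_r\,t^r}{r}\Big). \tag{3.7}
$$

Differentiating in $t$ and comparing coefficients gives (3.6) with $Z$ in place of $I$. As $I_0=Z_0=1$, it follows that $I_\ell=Z_\ell(p_1,\dots,p_\ell)$ for all $\ell$.

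Finally, $p_r=(i/2)^r\cdot\frac12\operatorname{tr}\upsilon^r$ by (3.1). Every monomial $\prod_r p_r^{\sigma_r}$ in (1.1) has $\sum_r r\sigma_r=\ell$, so the factor $(i/2)^\ell$ comes out. This is (1.4). $\blacksquare$

**Example 3.1.** The first steps of the recursion are

$$
I_1=\tfrac i4\operatorname{tr}\upsilon,\qquad M_1=I_1A-RA,\qquad I_2=I_1^2+\tfrac18\operatorname{tr}\upsilon^2 .
$$

These values of $I_1$ and $I_2$ agree with the direct computations in Section 4 of Akemann and Kanzieper (2007).

**Remark 3.1.** We never used that the $q_j$ are polynomials, or that $v(z)=u(\bar z)$. The proof applies to any two vector-valued functions $u,v$ on any measure space, provided that $g$ is integrable. It therefore also gives the more general Theorem 1 of Borodin and Kanzieper (2007).

**Remark 3.2.** If $R$ is the identity matrix, the kernel has the projection property. Substituting (3.4) into (3.3) then gives $I_{\ell+1}=(n/2-\ell)I_\ell$, which is the step in Dyson's theorem. In general, each integration leaves behind one factor of $R$, and the border keeps track of these factors.

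## 4. Partial integration

In problem (IV) of their concluding section, Akemann and Kanzieper (2007) ask for the value of (1.3) when $z_1,\dots,z_m$ are left unintegrated. A wider border gives the answer. The formula has the form familiar from Pfaffian point processes (Rains 2000, Borodin and Rains 2005), and we claim no novelty for it. For determinants, see Akemann and Shifrin (2007).

Let $S(t)$ be the series (3.7) with $p_r=\frac12\operatorname{tr}R^r$, and put

$$
A(t)=(1+tR)^{-1}A=\sum_{k\ge0}(-t)^k(AG)^kA .
$$

The matrix $A(t)$ is antisymmetric, because $(AG)^kA$ is a palindromic product of an odd number of antisymmetric matrices.

**Proposition 4.1.** *For any vectors $x_1,\dots,x_{2m}$, the following identity of formal power series holds:*

$$
\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\int\prod_{j=1}^{\ell}d\pi(z_j)\ [x_1,\dots,x_{2m},W]=S(t)\,\operatorname{pf}\big(x_aA(t)x_b^{\rm T}\big)_{a,b=1}^{2m}. \tag{4.1}
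$$

**Proof.** Denote the left-hand side by $F(x_1,\dots,x_{2m})$, and extend it multilinearly to vectors whose entries are formal power series in $t$. The case $m=0$ is Theorem 1.1.

For $m\ge1$, expand along $x_1$. Since an odd number of vectors separates $x_1$ from $W$, the computation leading to (3.5) gives

$$
\begin{aligned}
[x_1,\dots,x_{2m},W]={}&\sum_{b=2}^{2m}(-1)^b\langle x_1,x_b\rangle\,[x_2,\dots,\widehat{x_b},\dots,x_{2m},W]\\
&-\sum_{j=1}^{\ell}[\,x_1Ag(z_j),x_2,\dots,x_{2m},W_j\,].
\end{aligned}
$$

Integrate, multiply by $t^\ell/\ell!$ and sum over $\ell$. The last sum contributes $-tF(x_1R,x_2,\dots,x_{2m})$, and so

$$
F\big(x_1(1+tR),x_2,\dots,x_{2m}\big)=\sum_{b=2}^{2m}(-1)^b\langle x_1,x_b\rangle\,F(x_2,\dots,\widehat{x_b},\dots,x_{2m}).
$$

Replacing $x_1$ by $x_1(1+tR)^{-1}$ turns $\langle x_1,x_b\rangle$ into $x_1A(t)x_b^{\rm T}$. By induction on $m$, the right-hand side becomes $S(t)$ times the row expansion of the Pfaffian in (4.1). $\blacksquare$

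To obtain the partial integral, take for $x_1,\dots,x_{2m}$ the pairs $u,v$ at the $m$ unintegrated points. The integral of the $2\ell\times2\ell$ Pfaffian over the other $\ell-m$ points is then $(\ell-m)!$ times the coefficient of $t^{\ell-m}$ on the right-hand side of (4.1).

## 5. Conclusions

The Pfaffian integration theorem follows from two relations between the integral $I_\ell$ and its bordered version $M_\ell$. Closing the border gives a trace, (3.3), and expanding along the border gives a factor of $R$, (3.4). Together they give Newton's recursion. The argument is the same for every $n$ and every antisymmetric $\mu$, and it needs no integrability beyond that required to state the result.
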